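\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\p}{\partial}
\DeclareMathOperator{\inte}{int}

\title[Hypersurfaces whose Gauss image is a hemisphere]{Hessian curvature hypersurfaces whose Gauss image is a hemisphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $1\le k\le n-1$, we determine all bounded convex domains $\Omega\subset\R^n$ that carry a strictly convex graph of constant $k$-Hessian curvature whose Gauss image is the whole open hemisphere. When $\p\Omega$ is $C^2$, the necessary and sufficient condition is $k|\Omega|\max_{\p\Omega}\sigma_k\le\int_{\p\Omega}\sigma_{k-1}$. We also show that every convex body contains exactly one convex set minimizing the ratio of the $k$-th quermassintegral to the volume. As the Gauss image fills the hemisphere, the solutions of the second boundary value problem converge over this set and diverge outside it. As a consequence we obtain the sharp Heinz inequality for $\sigma_k$, with its equality case, on every bounded convex domain. The proofs rest on an interior curvature estimate that is localized in the Gauss image.
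\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded convex domain in $\R^n$, $n\ge2$, and let $M_u\subset\R^{n+1}$ be the graph of $u\in C^\infty(\Omega)$. We write $\sigma_k[u]$ for the $k$-th elementary symmetric function of the principal curvatures of $M_u$. We call $u$ \emph{strictly convex} if $D^2u>0$ everywhere, and \emph{admissible} if $\sigma_1[u],\dots,\sigma_k[u]>0$. The upward unit normal maps $M_u$ into the open hemisphere $\Sp^n_+$, and we ask when this map can be onto. That is, for which $\Omega$ are there a constant $c>0$ and a strictly convex $u$ with
\begin{equation}\label{eq}
\sigma_k[u]=c\quad\text{in }\Omega,\qquad Du(\Omega)=\R^n\,?
\end{equation}
Such a graph becomes vertical along $\p\Omega$. Unless stated otherwise, $1\le k\le n-1$.

If $\R^n$ is replaced by a bounded convex domain $\Omega^*$, then \eqref{eq} becomes the second boundary value problem. Its smooth solvability between uniformly convex domains is due to Caffarelli \cite{Ca} and Urbas \cite{U97} for Monge--Amp\`ere equations, and to Urbas \cite{U02} for a class of Weingarten equations. Huang--Qu--Wang--Wo \cite{HQWW} proved it for every $\sigma_k$. In these results the Gauss image stays away from the equator, and every smooth uniformly convex $\Omega$ is allowed.

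The whole hemisphere has been understood at the two ends of the range of $k$. For $k=n$, Urbas \cite{U84,U91} proved existence and boundary regularity on smooth uniformly convex domains. For $k=1$ there is an obstruction. Giusti \cite{Gi} showed that a graph of constant mean curvature with vertical boundary exists exactly when $\Omega$ has a smaller ratio of perimeter to volume than each of its proper subsets. For convex plane domains he reduced this to a bound on the curvature of $\p\Omega$. The same reduction in higher dimensions follows from the work of Alter--Caselles--Chambolle \cite{ACC} and the uniqueness of the Cheeger set, proved by Caselles--Chambolle--Novaga \cite{CCN} and Alter--Caselles \cite{AC}. For the convexity of the graph, see Korevaar \cite{Ko}.

For $1<k<n$, Trudinger \cite{Tr} found an integral inequality that is necessary for solvability, and derived a priori bounds when it holds with room to spare. Problem \eqref{eq} is the case of equality. As far as we know, it has remained unsolved for all these $k$, including the scalar curvature $k=2$.

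Two quantities enter the answer. For a bounded convex set $E\subset\R^n$, define $P_j(E)$ by Steiner's formula $|E+tB_1|=\sum_{j=0}^nP_j(E)t^j$. Thus $P_k$ is a multiple of the $k$-th quermassintegral. The principal radii $r_1,\dots,r_{n-1}$ of $\p E$ exist for almost every normal $\theta$, and we put
\[
\K_k(E)=\operatorname*{ess\,sup}_{\theta\in\Sp^{n-1}}\sigma_k(1/r_1,\dots,1/r_{n-1}),
\]
where the value is $+\infty$ at normals for which some $r_i=0$. If $\p E\in C^2$, then
\[
P_k(E)=\frac1k\int_{\p E}\sigma_{k-1}(\kappa[\p E]),\qquad \K_k(E)=\max_{\p E}\sigma_k(\kappa[\p E]).
\]
Our main result is the following.

\begin{theorem}\label{t1}
Let $\Omega\subset\R^n$ be any bounded convex domain. Problem \eqref{eq} has a smooth strictly convex solution if and only if
\begin{equation}\label{cond}
\K_k(\Omega)\le\frac{P_k(\Omega)}{|\Omega|}.
\end{equation}
In that case $c=P_k(\Omega)/|\Omega|$, and $u$ is unique up to an additive constant.
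\end{theorem}

The strict form of \eqref{cond} governs the regularity at the boundary.

\begin{theorem}\label{t2}
Let $\Omega$ be smooth and uniformly convex, and let $u$ solve \eqref{eq}. The closure of $M_u$ is a smooth compact hypersurface with boundary, with positive principal curvatures up to the boundary, if and only if the inequality \eqref{cond} is strict.
\end{theorem}

To describe what happens when \eqref{cond} fails, we define
\begin{equation}\label{lam}
\lambda_k(\Omega)=\inf\Big\{\frac{P_k(E)}{|E|}:\ E\subset\bar\Omega\text{ a convex body}\Big\}.
\end{equation}
Convex bodies are compact and have interior points. For $k=1$ this is the Cheeger constant.

\begin{theorem}\label{t3}
Let $\Omega$ be any bounded convex domain, and let $\lambda=\lambda_k(\Omega)$.

{\rm(i)} Problem \eqref{lam} has exactly one minimizer $K$. It is the largest convex body in $\bar\Omega$ with $\K_k\le\lambda$. The free boundary $\p K\cap\Omega$ is smooth, has positive principal curvatures, and satisfies $\sigma_k=\lambda$.

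{\rm(ii)} Let $\Omega_j,\Omega_j^*$ be smooth, bounded, uniformly convex domains. Suppose that $\Omega_j\to\Omega$ in the Hausdorff distance and that $\Omega_j^*$ increases to $\R^n$. Let $u_j$ be strictly convex with
\[
\sigma_k[u_j]=c_j\ \text{ in }\Omega_j,\qquad Du_j(\Omega_j)=\Omega_j^*,\qquad \min u_j=0.
\]
Then $c_j\to\lambda$. The functions $u_j$ converge in $C^\infty_{\rm loc}(\inte K)$ to a solution of \eqref{eq} on $\inte K$, and $u_j\to+\infty$ in $\Omega\setminus K$.
\end{theorem}

Heinz \cite{He} and Chern \cite{Ch} bounded the infimum of the mean curvature of a graph over a ball by that of the hemisphere. Finn \cite{Fi} proved the corresponding rigidity for the disc. We obtain the sharp statement for every $k$ and every convex domain. It assumes neither convexity of the graph nor any boundary condition.

\begin{theorem}\label{t4}
Let $\Omega$ be any bounded convex domain. Every admissible $u\in C^\infty(\Omega)$ satisfies
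\[
\inf_\Omega\sigma_k[u]\le\lambda_k(\Omega).
\]
Equality holds if and only if $\Omega$ satisfies \eqref{cond} and $u$ is the solution in Theorem \ref{t1}. For each $0<c<\lambda_k(\Omega)$ there is a strictly convex $u\in C^\infty(\bar\Omega)$ with $\sigma_k[u]=c$.
\end{theorem}

\begin{cor}\label{BM}
Bounded convex domains satisfy the Brunn--Minkowski inequality
\[
\lambda_k(\Omega_0+\Omega_1)^{-1/k}\ge\lambda_k(\Omega_0)^{-1/k}+\lambda_k(\Omega_1)^{-1/k}.
\]
If $\Omega_0$ and $\Omega_1$ satisfy \eqref{cond}, the same inequality holds with $P_k(\cdot)/|\cdot|$ in place of $\lambda_k$.
\end{cor}

\begin{rem}
The second assertion fails for general convex domains, already for $k=1$ and $n\ge3$; see \cite{FGM}.
\end{rem}

Let us describe the ideas of the proofs. The theory for $k=1$ uses functions of bounded variation, and the fact that a convex hypersurface with bounded mean curvature is $C^{1,1}$. For $k\ge2$ a bound on $\sigma_k$ does not bound the curvatures. The limit of the graphs $M_{u_j}$ could therefore meet the cylinder over $\p K$ along an edge, and the free boundary of $K$ could be singular. We exclude both by a Pogorelov type estimate whose cutoff is $\langle X_0-X,\nu\rangle$. It controls the part of a convex hypersurface that is visible from a point $X_0$, and it does not involve the distance to $\p\Omega$.

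For the uniqueness of $K$ we interpolate between two minimizers by Minkowski addition, as \cite{CCN} did for $k=1$. Regularity then forces the free boundary to contain a full hemisphere of normals. The cylinder over this cap can be rotated in $\R^{n+1}$. This gives a one-parameter family of graphs over $K$ with $\sigma_k=\lambda$, which a flux argument forbids.

Section 2 fixes the notation and the results that we quote. In Section 3 we deduce Theorems \ref{t1}, \ref{t3}(ii), \ref{t4} and Corollary \ref{BM} from the results of the later sections. Section 4 contains the flux inequalities, and Section 5 proves Theorem \ref{t3}(i). The interior, global and boundary $C^2$ estimates are in Section 6, which ends with the proof of Theorem \ref{t2}.

\section{Preliminaries}\label{Pre}

We need hypersurfaces of dimensions $n$ and $n-1$, so in the first two subsections the dimension is any $m\ge k$.

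\subsection{Vertical graphs}
Let $w=\sqrt{1+|Du|^2}$ and $b=(I+Du\otimes Du)^{-1/2}$. The principal curvatures of $M_u$ are the eigenvalues of $w^{-1}b\,D^2u\,b$. They are also the eigenvalues of $D(Du/w)$. Hence $\sigma_k[u]$ is a sum of minors of a Jacobian matrix, and its integral is unchanged when $u$ is modified on a compact subset of its domain.

Let $\Gamma_k$ be the convex cone of symmetric matrices with $\sigma_1,\dots,\sigma_k>0$. For a symmetric matrix $a$ and a vector $z\neq0$,
\begin{equation}\label{rankone}
\sigma_j(a+s\,z\otimes z)=\sigma_j(a)+s|z|^2\sigma_{j-1}(a|_{z^\perp}).
\end{equation}
If $a\in\Gamma_k$, then $a|_{z^\perp}\in\Gamma_{k-1}$, by the ellipticity of $\sigma_1,\dots,\sigma_k$ in $\Gamma_k$.

We use the following two theorems.

\begin{theorem}[{\cite[Theorem 1.1]{HQWW}}]\label{source}
For smooth, bounded, uniformly convex domains $\Omega,\Omega^*\subset\R^n$, there are $c>0$ and a strictly convex $u\in C^\infty(\bar\Omega)$ with $\sigma_k[u]=c$ and $Du(\Omega)=\Omega^*$.
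\end{theorem}

\begin{theorem}[\cite{GLM,CGM}]\label{rank}
Let $u$ be smooth on a connected open set, with $D^2u\ge0$. If $\sigma_k[u]$ is a positive constant, then $D^2u$ has constant rank.
\end{theorem}

\subsection{The Gauss map and the Legendre transform}
For a function $v$ on a subset of $\Sp^m$, put
\[
\Lambda[v]=\nabla^2v+vI,\qquad \F[v]=F^*(\Lambda[v]).
\]
Here $F^*(\Lambda)=\sigma_k(\Lambda^{-1})^{-1/k}$ if $\Lambda>0$, and $F^*(\Lambda)=0$ otherwise. The function $F^*$ is continuous, nondecreasing and homogeneous of degree one. For $\Lambda>0$ with extreme eigenvalues $r_{\min},r_{\max}$,
\begin{equation}\label{mac}
F^*(\Lambda)^k\le r_{\min}r_{\max}^{k-1},\qquad F^*(\Lambda)^m\le\det\Lambda .
\end{equation}

\begin{lemma}\label{strict}
The function $\sigma_k(\Lambda^{-1})$ is strictly convex on $\{\Lambda>0\}$. Hence $F^*$ is concave on $\{\Lambda\ge0\}$.
\end{lemma}

\begin{proof}
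By simultaneous diagonalization, $(\Lambda+tY)^{-1}=\sum_i(1+ty_i)^{-1}z_i\otimes z_i$ for some basis $\{z_i\}$. The Cauchy--Binet formula gives
\[
\sigma_k\big((\Lambda+tY)^{-1}\big)=\sum_{|I|=k}\Big|\bigwedge_{i\in I}z_i\Big|^2\prod_{i\in I}(1+ty_i)^{-1}.
\]
Each term is log-convex in $t$, and at least one is strictly so if $Y\ne0$. The homogeneous function $F^*$ thus has convex superlevel sets, so it is concave.
\end{proof}

In particular $F^{*ij}(\Lambda)Y_{ij}\ge F^*(Y)$ for $\Lambda,Y>0$, and $\sum_iF^{*ii}\ge F^*(I)$.

We parametrize a strictly convex graph by its downward normal
\[
\theta=\rho\,(y,-1),\qquad y=Du,\qquad \rho=-\theta_{m+1}=(1+|y|^2)^{-1/2}.
\]
Its support function $v=\langle X,\theta\rangle$ and the Legendre transform $u^*=x\cdot y-u$ are related by $v=\rho u^*$. The position vector is $X=\nabla v+v\theta$, and the eigenvalues of $\Lambda[v]$ are the principal radii. Therefore
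\begin{equation}\label{dual}
\sigma_k[u]=\F[v]^{-k}.
\end{equation}
Conversely, $\Lambda[v]>0$ is equivalent to $D^2(v/\rho)>0$ in the variable $y$.

If $f$ is strictly convex on $\R^m$ with bounded gradient, then $Df$ is a diffeomorphism onto the open convex set with support function $\lim_{s\to\infty}f(sy)/s$. For two such functions it follows that
\begin{equation}\label{sum}
D(f_0+f_1)(\R^m)=Df_0(\R^m)+Df_1(\R^m).
\end{equation}

\subsection{Convex bodies}
We refer to \cite{Sch} for the facts in this paragraph. Let $v_K$ be the support function of a convex body $K\subset\R^n$. It is twice differentiable at almost every point of $\Sp^{n-1}$, and $\K_k(K)\le c$ means that $\F[v_K]\ge c^{-1/k}$ almost everywhere. Let $\mu_j(K)$, $0\le j\le n-1$, be the area measures, indexed so that $d\mu_j=\sigma_{n-1-j}(\Lambda[v_K])\,d\theta$ when $v_K$ is smooth. They are weakly continuous in $K$. On an open set $O$ they depend only on $v_K|_O$, modulo linear functions. For $K_t=(1-t)K+tL$ we have
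\begin{equation}\label{var}
P_j(L)-P_j(K)=\int_0^1\!\!\int_{\Sp^{n-1}}(v_L-v_K)\,d\mu_j(K_t)\,dt .
\end{equation}
For smooth bodies this follows by differentiating $|K_t+sB_1|$ in $t$, and in general by approximation. We write
\[
J_c(K)=P_k(K)-c|K|.
\]

\begin{lemma}\label{class}
{\rm(a)} Suppose $\F[v_K]\ge\gamma>0$ almost everywhere in an open set $O$. Then $v_K$ is a uniform limit of smooth support functions that eventually satisfy $\F\ge\gamma$ on each compact subset of $O$. Moreover, $\mu_k(K)\le\gamma^{-k}\mu_0(K)$ and $\mu_0(K)\ge\gamma^{n-1}d\theta$ on $O$.

{\rm(b)} If $\K_k(K),\K_k(L)\le c$, the same bound holds for $(1-t)K+tL$ and for the convex hull of $K\cup L$. If also $K\subset L$, then $J_c(L)\le J_c(K)$.

{\rm(c)} If $\p K\in C^2$, then $\K_k(K)=\max_{\p K}\sigma_k$.
\end{lemma}

\begin{proof}
(a) Average $v_K\circ R$ over $R\in SO(n)$ against a smooth approximate identity. Fatou's lemma, applied to second differences, shows that $\Lambda$ of the average is at least the average of the pointwise matrices $\Lambda[v_K\circ R]$. Jensen's inequality gives $\F\ge\gamma$. The inequalities between measures hold for the approximations, by \eqref{mac} and the identity $d\mu_k=\F^{-k}d\mu_0$. They pass to the limit.

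(b) Use the concavity of $F^*$ for $(1-t)v_K+tv_L$, and its monotonicity for $\max(v_K,v_L)$. The last assertion follows from (a) and \eqref{var}.

(c) Almost every $\theta$ is a regular value of the Gauss map, so $\K_k\le\max\sigma_k$. For the converse, write $\p K$ near a given point as the graph of a convex function $f$ near $x_0$. Write the approximations from (a) as graphs of $f_j\to f$. The function $f_j-f+\epsilon|x-x_0|^2$ has local minima $x_j\to x_0$. At these points the ordered curvatures satisfy $\kappa_i[f_j]\ge\max\{0,\kappa_i[f](x_0)-C\epsilon-o(1)\}$. Let $j\to\infty$ and then $\epsilon\to0$.
\end{proof}

\section{Existence and uniqueness}

In this section we use Theorem \ref{t3}(i) and the two propositions below. They are proved in Sections 4--6, independently of the arguments given here.

\begin{prop}\label{flux}
Let $D\subset\R^n$ be a bounded convex domain.

{\rm(i)} If $u$ is strictly convex and $Du(D)=\R^n$, then $\int_D\sigma_k[u]\,dx=P_k(D)$.

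{\rm(ii)} If $u$ is admissible in $D$, then $\int_D\sigma_k[u]\,dx\le P_k(D)$.

{\rm(iii)} Two admissible functions with $\sigma_k\ge P_k(D)/|D|$ in $D$ differ by a constant.
\end{prop}

\begin{prop}\label{comp}
Let $m\ge k$ and let $D^*\subset\R^m$ be open and convex. Let $u_j^*\in C^\infty(D^*)$ be strictly convex, and suppose their Legendre transforms satisfy $\sigma_k[u_j]=c_j\to c\in(0,\infty)$. Assume that $u_j^*\to u^*$ locally uniformly, and that $\{u^*\le\ell\}$ is compact for an affine function $\ell$. Then $u^*$ is smooth and strictly convex in $S=\{u^*<\ell\}$, and $u_j^*\to u^*$ in $C^\infty_{\rm loc}(S)$.
\end{prop}

Applying Proposition \ref{flux}(ii) to the convex subdomains of $\Omega$, we get
\begin{equation}\label{heinz}
\inf_\Omega\sigma_k[u]\le\lambda_k(\Omega)\quad\text{for every admissible }u.
\end{equation}

\medskip
{\bf The proof of Theorem \ref{t3}(ii).}
The constant $\lambda_k$ is monotone under inclusion, invariant under translations and homogeneous under dilations. It is therefore continuous, and \eqref{heinz} gives $\limsup c_j\le\lambda$. Since $\sigma_n[u_j]\le c_j^{n/k}$, for large $j$ we have
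\begin{equation}\label{vol}
|\Omega_j|\ge|Du_j^*(B_1)|\ge c_j^{-n/k}\int_{B_1}(1+|y|^2)^{-\frac{n+2}2}dy .
\end{equation}
Thus $c_j$ is bounded away from zero. Also $u_j^*(0)=0$ and $|Du_j^*|\le C$. Along a subsequence, $c_j\to c\in(0,\lambda]$ and $u_j^*\to u^*$ locally uniformly in $\R^n$.

Let $u:\R^n\to[0,\infty]$ be the convex conjugate of $u^*$, and put $D=\inte\{u<\infty\}\subset\Omega$. By \eqref{vol} and the upper semicontinuity of subdifferentials, $\p u^*(\bar B_1)$ has positive measure. Hence $D$ contains a point $x_0$, and $u^*(y)-x_0\cdot y\to\infty$ as $|y|\to\infty$. Apply Proposition \ref{comp} on large balls, with $\ell=x_0\cdot y+t$ and $t$ arbitrary. It shows that $u^*$ is smooth and strictly convex on $\R^n$, and that the convergence is locally smooth.

Consequently $u$ solves \eqref{eq} on $D$, and $u_j\to u$ in $C^\infty_{\rm loc}(D)$. By Proposition \ref{flux}(i),
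\[
c|D|=P_k(D)\ge\lambda|D|.
\]
So $c=\lambda$, and $\bar D=K$ by Theorem \ref{t3}(i). For $x\in\Omega\setminus K$, the inequality $u_j(x)\ge x\cdot y-u_j^*(y)$ gives $\liminf u_j(x)\ge u(x)=\infty$. Finally, $\min u=0$, so Proposition \ref{flux}(iii) determines $u$. The whole sequence therefore converges. \qed

\medskip
Sequences $u_j$ as above exist by Theorem \ref{source}. Thus \eqref{eq} is always solvable on $\inte K$, with $c=\lambda_k(\Omega)$.

\medskip
{\bf The proof of Theorem \ref{t1}.}
Put $c_\Omega=P_k(\Omega)/|\Omega|$ and $\lambda=\lambda_k(\Omega)$, so that $c_\Omega\ge\lambda$. If $u$ solves \eqref{eq}, then $c=c_\Omega$ by Proposition \ref{flux}(i), and $c\le\lambda$ by \eqref{heinz}. Hence $\bar\Omega$ is the minimizer $K$, and $\K_k(\Omega)\le\lambda=c_\Omega$. Uniqueness follows from Proposition \ref{flux}(iii).

Conversely, assume \eqref{cond}. Both $K$ and $\bar\Omega$ have $\K_k\le c_\Omega$, so Lemma \ref{class}(b) gives
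\[
0=J_{c_\Omega}(\bar\Omega)\le J_{c_\Omega}(K)=(\lambda-c_\Omega)|K|.
\]
Thus $\lambda=c_\Omega$. By the uniqueness of the minimizer $K=\bar\Omega$, and so \eqref{eq} is solvable on $\Omega$. \qed

\medskip
{\bf The proof of Theorem \ref{t4}.}
The inequality is \eqref{heinz}, and we have just seen that solutions of \eqref{eq} give equality. Conversely, let $\sigma_k[u]\ge\lambda_k(\Omega)$. By Proposition \ref{flux}(iii), $u$ agrees on $\inte K$ with a solution of \eqref{eq} on that domain. Its gradient is a diffeomorphism of $\inte K$ onto $\R^n$, so $|Du|\to\infty$ at $\p K$. Therefore $\p K\cap\Omega=\emptyset$, which means $\Omega=\inte K$.

For $c<\lambda_k(\Omega)$, use Theorem \ref{t3}(ii) with $\Omega_j\supset\bar\Omega$, and choose $j$ with $c_j>c$. Dilating $M_{u_j}$ by the factor $(c_j/c)^{1/k}$ about a point of $\Omega\times\R$ gives the required graph. \qed

\medskip
{\bf The proof of Corollary \ref{BM}.}
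Let $K_i$ be the minimizer for $\Omega_i$, let $u_i$ solve \eqref{eq} on $\inte K_i$, and put $\gamma_i=\lambda_k(\Omega_i)^{-1/k}$. By \eqref{sum}, $u_0^*+u_1^*$ is the Legendre transform of a strictly convex $u$ on $\inte(K_0+K_1)$ with gradient image $\R^n$. By \eqref{dual} and concavity, $\sigma_k[u]\le(\gamma_0+\gamma_1)^{-k}$. Proposition \ref{flux}(i) gives
\[
P_k(K_0+K_1)\le(\gamma_0+\gamma_1)^{-k}|K_0+K_1|.
\]
This proves both assertions, since $K_i=\bar\Omega_i$ under \eqref{cond}. \qed

\section{The flux inequalities}

In this section we prove Proposition \ref{flux}. Part (ii) is a form of Trudinger's necessary condition \cite{Tr}, and for $k=1$ part (iii) goes back to Giusti \cite{Gi}. We obtain both by smoothing the maximum of two admissible functions.

Fix a smooth function $\vartheta$ with $\vartheta(t)=\max(t,0)$ for $|t|\ge1$ and $\vartheta''>0$ on $(-1,1)$.

\begin{lemma}\label{glue}
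Let $u_0,u_1$ be admissible in an open set, and let $0$ be a regular value of $f=u_1-u_0$. Put $u^\epsilon=u_0+\epsilon\vartheta(f/\epsilon)$. On any given compact set, $u^\epsilon$ is admissible for small $\epsilon$. If $B$ is a small ball centered at a zero of $f$, then
\[
\liminf_{\epsilon\to0}\int_{B\cap\{|f|<\epsilon\}}\sigma_k[u^\epsilon]\,dx>0 .
\]
\end{lemma}

\begin{proof}
Only the layer $\{|f|<\epsilon\}$ needs attention. On its intersection with the compact set, $|Df|$ is bounded below when $\epsilon$ is small. With $\tau=\vartheta'(f/\epsilon)\in[0,1]$,
\[
Du^\epsilon=p_\tau,\qquad D^2u^\epsilon=R_\tau+\epsilon^{-1}\vartheta''\,Df\otimes Df,
\]
where $p_\tau=(1-\tau)Du_0+\tau Du_1$ and $R_\tau=(1-\tau)D^2u_0+\tau D^2u_1$. Let $w$ and $b$ correspond to $p_\tau$. The curvature matrix of $u^\epsilon$ is
\[
a_\tau+\epsilon^{-1}\vartheta''\,z\otimes z,\qquad a_\tau=w^{-1}bR_\tau b,\quad z=w^{-1/2}b\,Df .
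\]
The eigenvalues of $w\,a_\tau|_{z^\perp}$ are those of $R_\tau|_{Df^\perp}$ relative to the metric $(I+p_\tau\otimes p_\tau)|_{Df^\perp}$. This metric does not depend on $\tau$, because $p_1-p_0=Df$. The restricted form belongs to $\Gamma_{k-1}$ for $\tau=0,1$, hence for all $\tau\in[0,1]$. By \eqref{rankone} and compactness, there is $\delta>0$ with
\[
\sigma_j[u^\epsilon]\ge\sigma_j(a_\tau)+\delta\epsilon^{-1}\vartheta'',\qquad 1\le j\le k .
\]
The first term is bounded, and it is positive when $\tau$ is close to $0$ or $1$. For the other values of $\tau$, $\vartheta''$ has a positive lower bound. This proves admissibility.

Finally, $B\cap\{|f|<\epsilon/2\}$ has volume at least $\delta'\epsilon$, and $\sigma_k[u^\epsilon]\ge\delta'/\epsilon$ on it, for some $\delta'>0$ and all small $\epsilon$.
\end{proof}

{\bf The proof of Proposition \ref{flux}.}
(i) The map $x\mapsto x+tDu/w$ has Jacobian $\sum_jt^j\sigma_j[u]$. In the variable $y=Du$, it is the gradient of $u^*+t\sqrt{1+|y|^2}$. By \eqref{sum} it is a diffeomorphism onto $D+tB_1$. Integrate over $D$ and compare the coefficients of $t^k$.

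(ii) Let $E\subset D$ be compact. Choose an open polytope $D'=\bigcap_i\{\ell_i>0\}$ with $E\subset D'\Subset D$, and put $g=-\sum_i\log\ell_i-M$. Then $g$ is strictly convex, $g\to\infty$ at $\p D'$, and $Dg(D')=\R^n$. By Sard's theorem we can choose $M$ so that $g<u-1$ on $E$ and $0$ is a regular value of $g-u$. Lemma \ref{glue} gives an admissible $u^\epsilon$ on $D'$ that equals $u$ near $E$ and equals $g$ near $\p D'$. Therefore
\[
\int_E\sigma_k[u]\le\int_{D'}\sigma_k[u^\epsilon]=\int_{D'}\sigma_k[g]=P_k(D')\le P_k(D).
\]

(iii) Let $c=P_k(D)/|D|$, and suppose that $u_1-u_0$ is not constant. After adding a constant, we may assume that $0$ is a regular value of $u_1-u_0$ and is attained. Fix a ball $B\Subset D$ as in Lemma \ref{glue}, and let $\delta_0>0$ be the lower limit there. For any convex domain $D'$ with $B\subset D'\Subset D$, part (ii) gives
\[
c|D|\ge P_k(D')\ge\liminf_{\epsilon\to0}\int_{D'}\sigma_k[u^\epsilon]\ge c|D'|+\delta_0 .
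\]
This is impossible when $D'$ is close to $D$. \qed

\section{The minimizing convex body}

In this section we prove Theorem \ref{t3}(i). We use Propositions \ref{flux} and \ref{comp}, and the existence result in Proposition \ref{closed} below.

The inequality $P_k(E)\ge C^{-1}|E|^{(n-k)/n}$ keeps the volumes of a minimizing sequence for \eqref{lam} away from zero. So a minimizer exists, by Blaschke's selection theorem. Let $K$ be \emph{any} minimizer, and put
\[
J=J_\lambda,\qquad\gamma=\lambda^{-1/k},\qquad U=\{\theta\in\Sp^{n-1}:v_K(\theta)<v_\Omega(\theta)\}.
\]
Then $J(K)=0$, and $J\ge0$ on all convex bodies in $\bar\Omega$.

\medskip
{\bf Step 1}: $\K_k(K)\le\lambda$.

Suppose that $v_K$ is twice differentiable at $\theta_0$ and $\F[v_K](\theta_0)<\gamma$. Choose coordinates so that $\theta_0=-e_n$ and the point of $\p K$ with this normal is the origin. Put $\Lambda_1=\Lambda[v_K](\theta_0)+\epsilon I$, with $\epsilon>0$ so small that $F^*(\Lambda_1)<\gamma$. For some $r>0$ we have $v_K(y,-1)\le\frac12\Lambda_1(y,y)$ when $|y|\le r$. Hence
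\[
K\subset\{x_n\ge q(x')\},\qquad q(x')=\max_{|y|\le r}\big(x'\cdot y-\tfrac12\Lambda_1(y,y)\big).
\]
The convex function $q$ is positive for $x'\ne0$, and equals $\frac12\Lambda_1^{-1}(x',x')$ near $0$. For small $\epsilon'>0$, the function $f=(1-\epsilon')q$ has $\sigma_k[f]\ge\lambda'>\lambda$ near $0$. For small $s\ge0$, define
\[
K^s=K\cap\{x_n\ge f(x')+s\},\qquad G_s=\{x':(x',f(x')+s)\in\inte K\}.
\]
Then $K^s$ is a convex body, and $G_s\subset\{\epsilon'q\le s\}$ lies close to $0$. For $s>0$,
\[
|K|-|K^s|=\int_0^s|G_t|\,dt>0 .
\]

Let $G'\Subset G_s$ be open, and let $O'$ be the set of downward normals of $M_f$ over $G'$. For small $\delta>0$, the difference $v_{K^s}-v_{K^{s+\delta}}$ is nonnegative everywhere and equals $\delta|\theta_n|$ on $O'$. On $O'$, all Minkowski convex combinations of these two bodies have the same area measures as $M_f$. So \eqref{var} gives
\[
P_k(K^s)-P_k(K^{s+\delta})\ge\delta\int_{O'}|\theta_n|\,d\mu_k=\delta\int_{G'}\sigma_k[f]\,dx'\ge\delta\lambda'|G'|.
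\]
Thus the nonincreasing function $P_k(K^s)$ has derivative at most $-\lambda'|G_s|$ for almost every small $s$. It follows that $P_k(K)-P_k(K^s)\ge\lambda'(|K|-|K^s|)$. Then $J(K^s)<0$, a contradiction.

\medskip
{\bf Step 2}: If a smooth $\varphi$ touches $v_K$ from below at $\theta_0\in U$, then $\F[\varphi](\theta_0)\le\gamma$.

Suppose not. Subtracting a small multiple of the squared distance to $\theta_0$, we may assume that the contact is strict, and that $\F[\varphi]\ge\gamma'>\gamma$ on a closed ball $B\subset U$ around $\theta_0$. Replace $v_K$ on $B$ by $\max(v_K,\varphi+s)$. For small $s>0$ the new function agrees with $v_K$ near $\p B$, and it is at most $v_\Omega$. Its homogeneous extension is locally convex away from the origin. It is therefore the support function of a body $L$ with $K\subset L\subset\bar\Omega$.

On the nonempty open set $\{v_L>v_K\}$, Step 1 and concavity give
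\[
\F[(1-t)v_K+tv_L]\ge(1-t)\gamma+t\gamma'\quad\text{almost everywhere}.
\]
Lemma \ref{class}(a) and \eqref{var} now give $J(L)<J(K)$, a contradiction.

\medskip
{\bf Step 3}: $v_K$ is smooth in $U$, and $\F[v_K]=\gamma$ there.

Place the origin in $\inte K$, and fix $\theta_0\in U$. Choose $x_0\in\Omega$ with $\langle x_0,\theta_0\rangle>v_K(\theta_0)$, and numbers $1=t_0<t_1<t_2<t_3$ with $t_3x_0\in\Omega$. The sets $D_i=\{\theta:v_K(\theta)<t_i\langle x_0,\theta\rangle\}$ satisfy
\[
\theta_0\in D_0\Subset D_1\Subset D_2\Subset D_3\Subset U\cap\{\langle x_0,\theta\rangle>0\}.
\]
Fix a smooth $\chi\ge0$ that vanishes on $D_1$ and equals $1$ outside $D_2$. Fix also a smooth $\zeta\ge0$ supported in $D_3$ that equals $\langle x_0,\theta\rangle-a$ near $\bar D_2$, where $a>0$ is small. Thus $\Lambda[\zeta]=-aI$ on $\bar D_2$.

Let $\delta>0$ be small. By Step 1 and Lemma \ref{class}(a), there is a smooth $g>0$ with $|g-v_K|<\delta$ and $\F[g]>\gamma$. Choose $M$ so large that $\bar g=g+\delta+M\zeta$ has $\Lambda[\bar g]<0$ on $\bar D_2$. For large $A$, the functions $g$ and $\bar g$ are a strict subsolution and a strict supersolution of
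\[
\F[v]=\gamma e^{A\chi(v-g)}\quad\text{on }\Sp^{n-1}.
\]
Proposition \ref{closed} gives a smooth solution with $g<v<\bar g$. It satisfies $\F[v]\ge\gamma$, with equality in $D_1$. Moreover $v>v_K-\delta$ everywhere, and $v<v_K+2\delta$ outside $D_3$.

Let $\tau$ be the maximum of $((1+\delta)v-v_K)/\langle x_0,\theta\rangle$ on $\bar D_3$. If it were attained in $D_3$, then $\varphi=(1+\delta)v-\tau\langle x_0,\theta\rangle$ would contradict Step 2. So it is attained on $\p D_3$, and $\tau\le C\delta$. Hence $v\to v_K$ uniformly as $\delta\to0$.

Choose coordinates with $x_0=-|x_0|e_n$. In the variable $y\in\R^{n-1}$, the set $D_i$ is the bounded convex set $\{v_K(y,-1)<t_i|x_0|\}$. Apply Proposition \ref{comp} with $m=n-1$, $D^*=D_1$ and $\ell=|x_0|$. It shows that $v_K$ is smooth in $D_0$ and that $\F[v_K]=\gamma$ there.

Every outer normal of $K$ at a point of $\p K\cap\Omega$ belongs to $U$. So this step also proves the assertion about the free boundary.

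\medskip
{\bf Step 4}: Every convex body $L\subset\bar\Omega$ with $\K_k(L)\le\lambda$ is contained in $K$.

By Step 1 and Lemma \ref{class}(b), we may replace $L$ by the convex hull of $K\cup L$. The same lemma gives $J(K_t)\le0$ for $K_t=(1-t)K+tL$. So every $K_t$ is a minimizer.

Put $\phi=v_L-v_K$, and suppose that $O=\{\phi>0\}$ is not empty. For $t<1$ we have $v_{K_t}<v_\Omega$ on $O$. Step 3, applied to $K_t$, shows that $v_K$ and $\phi$ are smooth in $O$ and that
\[
F^*(\Lambda[v_K]+t\Lambda[\phi])=\gamma\quad\text{in }O,\qquad 0\le t<1 .
\]
By Lemma \ref{strict}, $\Lambda[\phi]=0$. Thus $\phi=\langle a,\theta\rangle$ on a component of $O$, for some $a\ne0$. Since $\phi$ vanishes on its boundary, this component is the whole hemisphere $\{\langle a,\theta\rangle>0\}$.

Choose coordinates with $a=-|a|e_n$. Let $f(x')$ be the Legendre transform of $v_K(\cdot,-1)$. It is smooth and strictly convex on the interior of the projection of $K$ to $\R^{n-1}$, and $\sigma_k[f]=\lambda$. For $s\in\R$ define
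\[
u_s(x',x_n)=\sqrt{1+s^2}\,f(x')+sx_n\quad\text{on }\inte K .
\]
The graph of $u_s$ is part of a rotated copy of the cylinder $M_f\times\R$. Since $k\le n-1$, it is admissible, and $\sigma_k[u_s]=\lambda=P_k(K)/|K|$. But $u_1-u_0$ is not constant. This contradicts Proposition \ref{flux}(iii).

By Steps 1 and 4, any two minimizers contain each other. Theorem \ref{t3}(i) is proved. \qed

\section{$C^2$ estimates}

\subsection{The interior $C^2$ estimate}
Let $M^m$ be a strictly convex graph with $\sigma_k=c$. Denote by $\nu$ its downward normal, by $h_{ij}$ its second fundamental form, and by $\kappa_1\ge\dots\ge\kappa_m>0$ its curvatures. Put $G=\log\sigma_k$, with derivatives $G_i,G_{ij}$ in $\kappa$. In a principal frame we write
\[
\LL=\sum_iG_i\nabla_{ii},\qquad|\nabla f|_G^2=\sum_iG_if_i^2,\qquad Q=\sum_iG_i\kappa_i^2 .
\]
Note that $\sum_iG_i\kappa_i=k$.

Concavity inequalities of the kind used in the next lemma originate in Guan--Ren--Wang \cite{GRW}. For related inequalities and interior estimates for Hessian equations, see \cite{LT,ZZ}. We give a direct proof of the version that we need.

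\begin{lemma}\label{jacobi}
Let $k\ge2$. Suppose that a smooth function $\varphi$ touches $\kappa_1$ from above at a point where $\kappa_1\ge C(m,k)c^{1/k}$. Then, at that point,
\[
\LL\log\varphi\ge\frac1k|\nabla\log\varphi|_G^2+k\kappa_1-Q .
\]
\end{lemma}

\begin{proof}
Let $l$ be the multiplicity of $\kappa_1$. The standard formulas for an extreme eigenvalue \cite[Lemma 5]{BCD} give
\[
h_{pqi}=\varphi_i\delta_{pq}\quad(p,q\le l),\qquad
\varphi_{ii}\ge h_{11ii}+2\sum_{p>l}\frac{h_{1pi}^2}{\kappa_1-\kappa_p}.
\]
We also have $h_{11ii}=h_{ii11}+\kappa_1^2\kappa_i-\kappa_1\kappa_i^2$. Put $\xi_p=h_{pp1}$. Differentiating the equation, and dropping nonnegative terms, we get $\sum_pG_p\xi_p=0$ and
\[
\sum_iG_ih_{ii11}\ge-G_{pq}\xi_p\xi_q+2\sum_{p>l}\frac{G_p-G_1}{\kappa_1-\kappa_p}h_{11p}^2 .
\]
In the inequality for $\varphi_{ii}$, keep only the terms of the sum with $i=1$ or $i=p$. This gives
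\begin{gather*}
\LL\varphi\ge k\kappa_1^2-\kappa_1Q+\frac2{\kappa_1}\sum_{p>l}G_p\varphi_p^2+\mathcal R,\\
\mathcal R=-G_{pq}\xi_p\xi_q+2Z^2\ge0,\qquad Z=\Big(\frac1{\kappa_1}\sum_{p>l}G_p\xi_p^2\Big)^{1/2} .
\end{gather*}
If $l>1$, the Codazzi equations give $\varphi_i=0$ for $i\le l$, and we are done. If $l=1$, then $\varphi_1=\xi_1$ and $G_1\le1/\kappa_1$. So it suffices to prove
\begin{equation}\label{alg}
\mathcal R\ge\Big(1+\frac1k\Big)\frac{\xi_1^2}{\kappa_1^2}.
\end{equation}

Write $\sigma_k=s(\kappa_1+q)$, where $\kappa'=(\kappa_2,\dots,\kappa_m)$, $s=\sigma_{k-1}(\kappa')$ and $q=\sigma_k(\kappa')/s$. Let a dot denote differentiation in the direction $\xi$, and put
\[
d=\frac{\xi_1+\dot q}{\kappa_1+q}=-\frac{\dot s}s .
\]
Both $s^{1/(k-1)}$ and $q$ are concave, so
\[
-G_{pq}\xi_p\xi_q\ge\frac{d^2}{k-1}+d^2=\frac k{k-1}d^2 .
\]
Every set of $k-1$ or more indices in $\{2,\dots,m\}$ contains an index that is at least $k$. Therefore $q\le m\kappa_k$ and, for $p>1$,
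\[
0\le\frac{\p q}{\p\kappa_p}\le\frac{\sigma_{k-1}(\kappa'|p)}s\le\min\Big\{1,\ m\kappa_k\frac{\sigma_{k-2}(\kappa'|p)}s\Big\}\le\min\{1,m\kappa_kG_p\}.
\]
Here $(\kappa'|p)$ is $\kappa'$ with $\kappa_p$ omitted. Put $\tau=m^2c^{1/k}/\kappa_1$. Since $\kappa_k\le c^{1/k}$, we obtain $q\le\tau\kappa_1$ and $\dot q^2\le\tau\kappa_1^2Z^2$. Hence $|\xi_1|/\kappa_1\le(1+\tau)|d|+\sqrt\tau Z$. By the Cauchy--Schwarz inequality,
\[
\frac{\xi_1^2}{\kappa_1^2}\le\Big(\frac{k-1}k(1+\tau)^2+\frac\tau2\Big)\mathcal R .
\]
For small $\tau$ the bracket is at most $k/(k+1)$. This proves \eqref{alg}.
\end{proof}

{\bf The proof of Proposition \ref{comp}.}
Choose a compact convex neighborhood $E\subset D^*$ of $\{u^*\le\ell\}$, and $a>0$ with $\rho\ge2a$ on $E$. For large $j$ we have $u_j^*>\ell$ on $\p E$. On the part of $M_{u_j}$ with slopes in $E$, put
\[
\eta=\rho\,(\ell-u_j^*)=\langle X_0-X,\nu\rangle,
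\]
where $X_0$ is defined by $\ell(y)=\langle X_0,(y,-1)\rangle$. Let $A=(k+1)/a$ and $\beta=A+k$. We claim that
\begin{equation}\label{pog}
\kappa_1\eta^\beta\le C\quad\text{on }\{\eta>0\},
\end{equation}
with $C$ independent of $j$. For $k=1$ this is clear, so let $k\ge2$.

The Gauss, Weingarten and Codazzi formulas give
\[
\LL\rho=-Q\rho,\qquad\LL\eta=-k-Q\eta .
\]
The function $\kappa_1\eta^\beta(\rho-a)^{-A}$ attains its maximum $W$ over $\{\eta>0\}$ at an interior point. There $\varphi=W\eta^{-\beta}(\rho-a)^A$ touches $\kappa_1$ from above, and
\[
\LL\log\varphi=\frac{\beta k}\eta+\Big(\beta-\frac{A\rho}{\rho-a}\Big)Q+\beta|\nabla\log\eta|_G^2-A|\nabla\log(\rho-a)|_G^2 .
\]
Since $\beta\nabla\log\eta=A\nabla\log(\rho-a)-\nabla\log\varphi$ and $\beta=A+k$, we have
\[
\beta|\nabla\log\eta|_G^2\le A|\nabla\log(\rho-a)|_G^2+\frac1k|\nabla\log\varphi|_G^2 .
\]
Also $A\rho/(\rho-a)\ge A(1+a)=\beta+1$. Thus
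\[
\LL\log\varphi\le\frac{\beta k}\eta-Q+\frac1k|\nabla\log\varphi|_G^2 .
\]
By Lemma \ref{jacobi}, either $\kappa_1\le C$ or $\kappa_1\eta\le\beta$ at this point. As $\eta$ is bounded, \eqref{pog} follows.

By \eqref{pog}, the matrices $D^2u_j^*$ have a positive lower bound on each compact subset of $S$, for large $j$. So $u^*$ is locally uniformly convex in $S$. Let $V=\p u^*(S)$. This set is connected, because $S$ is connected and $\p u^*$ is upper semicontinuous with nonempty convex values.

For $x\in V$, the function $x\cdot y-u^*(y)$ has a unique maximizer $y(x)$ in $E$, and it lies in $S$. Call the maximum $u(x)$. It follows that $V$ is open. It also follows that the maximizers for $u_j^*$ converge to $y(x)$ locally uniformly in $V$. Hence, on each compact subset of $V$, we have $u_j\to u$, $|Du_j|\le C$ and $0<D^2u_j\le CI$.

The curvatures therefore stay in a compact subset of $\Gamma_k$. The Evans--Krylov and Schauder estimates give $u_j\to u$ in $C^\infty_{\rm loc}(V)$. Since $Du(V)=S$ is open, Sard's theorem gives a point where $D^2u>0$. By Theorem \ref{rank}, $D^2u>0$ throughout $V$. Taking Legendre transforms finishes the proof. \qed

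\subsection{The global $C^2$ estimate}
Consider the equation
\begin{equation}\label{gen}
\F[v]=\Psi(\theta,v),\qquad\Psi>0,\quad\Psi_v\ge0,
\end{equation}
with $\Psi$ smooth, on $\Sp^m$ or on a closed hemisphere. We argue as in \cite[Section 6.1]{HQWW}. Suppose that the largest eigenvalue $\Lambda_{11}$ of $\Lambda[v]$ has an interior maximum. The identity $\nabla_{ii}\Lambda_{11}=\nabla_{11}\Lambda_{ii}+\Lambda_{11}-\Lambda_{ii}$ and concavity give, at that point,
\[
0\ge F^{*ii}\nabla_{ii}\Lambda_{11}\ge\Lambda_{11}\sum_iF^{*ii}+\Psi_v\Lambda_{11}-C\ge F^*(I)\Lambda_{11}-C.
\]
Here $C$ depends on $\Psi$ and $\|v\|_{C^1}$. Hence
\begin{equation}\label{global}
\sup|\Lambda[v]|\le C\big(1+\sup\nolimits_{\rm boundary}|\Lambda[v]|\big),
\end{equation}
with no boundary term on $\Sp^m$. By \eqref{mac}, an upper bound for $\Lambda[v]$ gives a positive lower bound. The equation is then uniformly elliptic and concave, and estimates of all higher derivatives follow.

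\begin{prop}\label{closed}
Let $0<g<\bar g$ be smooth on $\Sp^m$, with $\F[g]>\Psi(\cdot,g)$ and $\F[\bar g]<\Psi(\cdot,\bar g)$. Then \eqref{gen} has a smooth solution with $g<v<\bar g$.
\end{prop}

\begin{proof}
Choose a constant $\epsilon>0$ with $g_0=g+\epsilon<\bar g$, and put $\Psi_0=\F[g_0](v/g_0)^p$. For large $p>1$, the two strict inequalities also hold for $\Psi_0$. They therefore hold for $\Psi_s=(1-s)\Psi_0+s\Psi$, $0\le s\le1$.

A solution of $\F[v]=\Psi_s$ with $g\le v\le\bar g$ cannot touch $g$ or $\bar g$. It is a support function, so $|\nabla v|\le\max v$. By \eqref{global}, all these solutions lie in a compact subset of
\[
\{v\in C^{4,\alpha}(\Sp^m):\ g<v<\bar g,\ \Lambda[v]>R^{-1}I,\ \|v\|_{C^{4,\alpha}}<R\}
\]
for large $R$. Hence the degree \cite{Li} of $\F-\Psi_s$ on this open set does not depend on $s$.

For $s=0$, evaluating the equation at the extrema of $v/g_0$ shows that $g_0$ is the only solution. The linearized operator sends the positive function $g_0$ to $(1-p)\F[g_0]<0$, so it is invertible. The degree is thus $\pm1$.
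\end{proof}

\subsection{The boundary $C^2$ estimate}
We now prove Theorem \ref{t2}. Let $H=\{\theta\in\Sp^n:\rho>0\}$, and write $\theta=(\theta',-\rho)$. Let $e$ be the pole of $H$, and put $\gamma=c^{-1/k}$. Normalize $\min u=0$. The support function $v=\sup_{M_u}\langle X,\cdot\rangle$ is lower semicontinuous on $\bar H$ and smooth in $H$. It satisfies $v\le v_\Omega(\theta')$, with equality on $\p H$. So $v\in C^0(\bar H)$, and
\[
\F[v]=\gamma\ \text{ in }H,\qquad v=v_\Omega\ \text{ on }\p H .
\]
We must show that $v\in C^\infty(\bar H)$ with $\Lambda[v]>0$ on $\bar H$ if and only if $\K_k(\Omega)<c$.

Let $\tilde v\in C^2(\bar H)$ satisfy $\Lambda=\Lambda[\tilde v]>0$, and $\tilde v=v_\Omega$ on $\p H$. The equator is totally geodesic, so on it the tangential block of $\Lambda$ is $\Lambda'=\Lambda[v_\Omega]$. Let $\omega=(\Lambda_{\alpha n})_{\alpha<n}$ be the mixed entries, and put
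\[
d=\Lambda_{nn}-\omega\cdot\Lambda'^{-1}\omega>0,\qquad z=(-\Lambda'^{-1}\omega,1),\qquad a=\Lambda'^{-1}\oplus0\in\Gamma_k .
\]
Then $\Lambda^{-1}=a+d^{-1}z\otimes z$. By \eqref{rankone},
\begin{equation}\label{schur}
\F[\tilde v]^{-k}=\sigma_k(\kappa[\p\Omega])+d^{-1}|z|^2\sigma_{k-1}(a|_{z^\perp})\quad\text{on }\p H .
\end{equation}
The last term is positive. Taking $\tilde v=v$ proves that the strict inequality is necessary.

Now assume $\K_k(\Omega)<c$. Let $\psi$ be a smooth uniformly concave defining function of $\Omega$. Let $v^M$ be the support function of the smooth uniformly convex body $\{x_{n+1}^2\le M^2\psi(x)\}$. Then $v^M(\theta',\theta_{n+1})=v^1(\theta',M\theta_{n+1})$, and $v^1$ is even in $\theta_{n+1}$. On $\p H$ we therefore have
\[
v^M=v_\Omega,\qquad\Lambda[v^M]=\Lambda'\oplus M^2\Lambda_{nn}[v^1].
\]
For $0\le s\le1$ put $f_s=(1-s)\F[v^1]+s\gamma$ and $g_s=(1-s)v^1+sv$. By \eqref{schur} and our assumption, there is $\delta_0>0$ with
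\begin{equation}\label{gap}
f_s^{-k}\ge\sigma_k(\kappa[\p\Omega])+\delta_0\quad\text{on }\p H .
\end{equation}
So we can fix a large $M$ and small $\delta,\rho_0>0$ such that $\underline v=v^M$ satisfies
\begin{equation}\label{sub}
F^*(\Lambda[\underline v]-\delta I)\ge f_s\quad\text{on }\{\rho\le2\rho_0\},\qquad 0\le s\le1 .
\end{equation}

Choose a smooth $\chi\ge0$ that vanishes for $\rho\le\rho_0$ and equals $1$ for $\rho\ge2\rho_0$. We apply the continuity method to
\begin{equation}\label{path}
\F[\tilde v]=f_se^{\chi(\tilde v-g_s)}\ \text{ in }\bar H,\qquad\tilde v=v_\Omega\ \text{ on }\p H .
\end{equation}
The data are smooth on $\bar H$, because $\chi$ vanishes near the equator. For $s=0$ the function $v^1$ is a solution.

The linearized operators have the form $\mathcal M\phi=a^{ij}\Lambda_{ij}[\phi]-b\phi$, with $b\ge0$ and $b\not\equiv0$. Such operators satisfy the maximum principle. Indeed, let $\mathcal M\phi\ge0$ in $H$ and $\phi\le0$ on $\p H$, and suppose that the least $t\ge0$ with $\phi\le t\rho$ is positive. Since $\Lambda[\rho]=0$, we have $\mathcal M(\phi-t\rho)\ge tb\rho$. The strong maximum principle and Hopf's lemma then allow us to decrease $t$, a contradiction. This gives openness in $s$ and the comparison principle for \eqref{path}. It remains to prove the a priori estimates.

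\medskip
{\bf Step 1}: The $C^1$ estimate.

By \eqref{sub}, $\underline v-C\rho$ is a subsolution of \eqref{path} for large $C$. Hence $\tilde v\ge\underline v-C\rho$. The homogeneous extension of $\tilde v$ is convex, so
\[
-v_\Omega(-\theta')\le\tilde v(\theta)-\rho\,\tilde v(e)\le v_\Omega(\theta').
\]
Moreover $\tilde v$ is the support function of a convex graph over $\Omega$. By \eqref{mac},
\[
\int_H\rho\,\F[\tilde v]^n\le\int_H\rho\det\Lambda[\tilde v]=|\Omega| .
\]
Together with \eqref{path} on $\{\rho\ge2\rho_0\}$, these inequalities give $\tilde v(e)\le C$. It follows that $|\tilde v|\le C$ in $H$ and $|\nabla\tilde v|\le C$ on $\p H$. The height of the graph lies between $-\tilde v(e)$ and its maximum on the boundary. So $X=\nabla\tilde v+\tilde v\theta$ is bounded, and $\|\tilde v\|_{C^1}\le C$.

\medskip
{\bf Step 2}: The tangential-normal estimate.

We differentiate along rotations, as in \cite{HQWW}, and use the subsolution as a barrier, as in \cite{Gu}. Let $T$ generate a rotation about the vertical axis, and put $\LL^*\phi=F^{*ij}\Lambda_{ij}[\phi]$. In the collar $\{0<\rho<\rho_0\}$, rotational invariance gives $\LL^*(T\tilde v)=Tf_s$. Also $\LL^*\tilde v=f_s$, and concavity with \eqref{sub} gives $\LL^*\underline v\ge f_s+\delta\sum_iF^{*ii}$. Thus
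\[
|\LL^*T(\tilde v-\underline v)|\le C\sum_iF^{*ii},\qquad\LL^*(\tilde v-\underline v)\le-\delta\sum_iF^{*ii}.
\]
Choose first $C_1$ and then $C_2$ large, and put
\[
\Phi=C_1(\tilde v-\underline v)+C_2\rho\pm T(\tilde v-\underline v).
\]
Then $\LL^*\Phi\le0$ in the collar, $\Phi=0$ on $\p H$, and $\Phi\ge0$ on $\{\rho=\rho_0\}$. Comparison with multiples of $\rho$, as above, gives $\Phi\ge0$. So its inner normal derivative on $\p H$ is nonnegative. The fields $T$ span the tangent spaces of $\p H$, and we conclude that $|\Lambda_{\alpha n}|\le C$.

\medskip
{\bf Step 3}: The double normal estimate.

The tangential block $\Lambda'$ is prescribed, and $z$ is bounded by Step 2. So \eqref{schur} and \eqref{gap} give $\delta_0\le C/d$. Hence $\Lambda_{nn}\le C$ on $\p H$.

\medskip
{\bf The proof of Theorem \ref{t2}.}
Necessity was shown above. For sufficiency, Steps 1--3 and \eqref{global} bound $\Lambda[\tilde v]$ above and below on $\bar H$. The global Evans--Krylov and Schauder estimates then give a solution $\tilde v\in C^\infty(\bar H)$ of \eqref{path} for $s=1$. The function $v$ solves the same equation in $H$. It remains to show that $v=\tilde v$.

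By the implicit function theorem, there are solutions $\tilde v^\pm$ with boundary values $v_\Omega\pm\epsilon$, and they converge to $\tilde v$ as $\epsilon\to0$. Suppose that $v>\tilde v^+$ somewhere. Then $(v-\tilde v^+)/\rho$ has a positive maximum $t$ in $H$. The strong maximum principle gives $v-\tilde v^+\equiv t\rho$, which contradicts the boundary values. Thus $v\le\tilde v^+$, and in the same way $v\ge\tilde v^-$. Letting $\epsilon\to0$ gives $v=\tilde v$. \qed

\begin{thebibliography}{99}

\bibitem{AC} F. Alter and V. Caselles, \emph{Uniqueness of the Cheeger set of a convex body}, Nonlinear Anal. 70 (2009), 32--44.

\bibitem{ACC} F. Alter, V. Caselles and A. Chambolle, \emph{A characterization of convex calibrable sets in $\R^N$}, Math. Ann. 332 (2005), 329--366.

\bibitem{BCD} S. Brendle, K. Choi and P. Daskalopoulos, \emph{Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. 219 (2017), 1--16.

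\bibitem{Ca} L. Caffarelli, \emph{Boundary regularity of maps with convex potentials II}, Ann. of Math. 144 (1996), 453--496.

\bibitem{CGM} L. Caffarelli, P. Guan and X.-N. Ma, \emph{A constant rank theorem for solutions of fully nonlinear elliptic equations}, Comm. Pure Appl. Math. 60 (2007), 1769--1791.

\bibitem{CCN} V. Caselles, A. Chambolle and M. Novaga, \emph{Uniqueness of the Cheeger set of a convex body}, Pacific J. Math. 232 (2007), 77--90.

\bibitem{Ch} S.-S. Chern, \emph{On the curvatures of a piece of hypersurface in Euclidean space}, Abh. Math. Sem. Univ. Hamburg 29 (1965), 77--91.

\bibitem{Fi} R. Finn, \emph{Remarks relevant to minimal surfaces, and to surfaces of prescribed mean curvature}, J. Analyse Math. 14 (1965), 139--160.

\bibitem{FGM} M. Fradelizi, A. Giannopoulos and M. Meyer, \emph{Some inequalities about mixed volumes}, Israel J. Math. 135 (2003), 157--179.

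\bibitem{Gi} E. Giusti, \emph{On the equation of surfaces of prescribed mean curvature. Existence and uniqueness without boundary conditions}, Invent. Math. 46 (1978), 111--137.

\bibitem{Gu} B. Guan, \emph{The Dirichlet problem for Monge--Amp\`ere equations in non-convex domains and spacelike hypersurfaces of constant Gauss curvature}, Trans. Amer. Math. Soc. 350 (1998), 4955--4971.

\bibitem{GLM} P. Guan, C.-S. Lin and X.-N. Ma, \emph{The Christoffel--Minkowski problem II: Weingarten curvature equations}, Chinese Ann. Math. Ser. B 27 (2006), 595--614.

\bibitem{GRW} P. Guan, C. Ren and Z. Wang, \emph{Global $C^2$-estimates for convex solutions of curvature equations}, Comm. Pure Appl. Math. 68 (2015), 1287--1325.

\bibitem{He} E. Heinz, \emph{\"Uber Fl\"achen mit eineindeutiger Projektion auf eine Ebene, deren Kr\"ummungen durch Ungleichungen eingeschr\"ankt sind}, Math. Ann. 129 (1955), 451--454.

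\bibitem{HQWW} R. Huang, C. Qu, Z. Wang and W. Wo, \emph{Hessian curvature hypersurfaces with prescribed Gauss image}, arXiv:2412.09159.

\bibitem{Ko} N. Korevaar, \emph{Capillary surface convexity above convex domains}, Indiana Univ. Math. J. 32 (1983), 73--81.

\bibitem{Li} Y.Y. Li, \emph{Degree theory for second order nonlinear elliptic operators and its applications}, Comm. Partial Differential Equations 14 (1989), 1541--1578.

\bibitem{LT} S. Lu and Y.-L. Tsai, \emph{Pogorelov type interior $C^2$ estimate for Hessian quotient equation and its application}, arXiv:2505.10287.

\bibitem{Sch} R. Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

\bibitem{Tr} N. S. Trudinger, \emph{A priori bounds and necessary conditions for solvability of prescribed curvature equations}, Manuscripta Math. 67 (1990), 99--112.

\bibitem{U84} J. Urbas, \emph{The equation of prescribed Gauss curvature without boundary conditions}, J. Differential Geom. 20 (1984), 311--327.

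\bibitem{U91} J. Urbas, \emph{Boundary regularity for solutions of the equation of prescribed Gauss curvature}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 8 (1991), 499--522.

\bibitem{U97} J. Urbas, \emph{On the second boundary value problem for equations of Monge--Amp\`ere type}, J. Reine Angew. Math. 487 (1997), 115--124.

\bibitem{U02} J. Urbas, \emph{Weingarten hypersurfaces with prescribed gradient image}, Math. Z. 240 (2002), 53--82.

\bibitem{ZZ} X. Zhou and R. Zhu, \emph{Rigidity for convex entire solutions to the $k$-Hessian equation}, arXiv:2609.20445.

\end{thebibliography}
\end{document}
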